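\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{thmprime}{Theorem 2'}
\newtheorem*{assumption}{Assumptions}

\newcommand{\pa}{\partial}
\newcommand{\sC}{\mathsf C}
\newcommand{\sU}{\mathsf U_0}
\newcommand{\sV}{\mathsf V}
\newcommand{\sK}{\mathsf K}
\newcommand{\sm}{\mathsf m}
\newcommand{\bj}{\mathbf j}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{\Large Small eigenvalues of the Dirichlet Witten Laplacian with critical points on the boundary: a direct min-max proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

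\begin{document}
\maketitle

\begin{abstract}
Le Peutrec and Nectoux obtained Eyring--Kramers formulas for the small Dirichlet eigenvalues of the Witten Laplacian when the Morse potential may have critical points on the boundary. We prove their theorem, with the same hypotheses and the same remainders, directly from the min-max principle. The lower bounds follow from the Poincar\'e inequality on fixed sets and one Cauchy--Schwarz inequality at each saddle point. The proof needs no harmonic approximation, spectral projector or interaction matrix.\\
\textbf{Keywords:} Witten Laplacian, metastability, Eyring--Kramers formulas, min-max principle.\\
\textbf{MSC 2010:} 35P15, 35P20, 35Q82.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting}

Let $(\overline\Omega,g)$ be a smooth compact connected Riemannian manifold of dimension $d$, with interior $\Omega$, non empty boundary $\pa\Omega$ and outward unit normal $\mathsf n_\Omega$. Let $f:\overline\Omega\to\mathbb R$ be a smooth Morse function, whose critical points may lie on $\pa\Omega$. We write $\sU$ for the set of its local minima in $\Omega$ and assume that $\sm_0:=\operatorname{Card}\sU\ge1$.

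We study, as $h\to0$, the eigenvalues $\lambda_{1,h}\le\lambda_{2,h}\le\cdots$ of the Dirichlet realization $\Delta^D_{f,h}$ of
$$\Delta_{f,h}=-h^2\Delta_g+|\nabla f|^2-h\Delta_gf,$$
where $\Delta_g$ is the Laplace--Beltrami operator. For real $u\in H^1_0(\Omega)$ and $V\subset\overline\Omega$, set
$$d\nu=e^{-2f/h}\,d\mathrm{Vol},\qquad \|u\|^2=\int_\Omega u^2\,d\nu,\qquad \cE_V(u)=h^2\int_V|\nabla u|^2\,d\nu,\qquad \cE=\cE_\Omega .$$
The Rayleigh quotient of $ue^{-f/h}$ for $\Delta^D_{f,h}$ is $\cE(u)/\|u\|^2$. The min-max principle therefore gives two rules:
\begin{itemize}
\item[--] if $\cE(u)\le\Lambda\|u\|^2$ on a subspace of $H^1_0(\Omega)$ of dimension $k$, then $\lambda_{k,h}\le\Lambda$;
\item[--] if $\cE(u)\ge\Lambda\|u\|^2$ on the common kernel of $k-1$ linear forms, then $\lambda_{k,h}\ge\Lambda$.
\end{itemize}
Throughout, $h$ is small enough, and $c,C>0$ are constants independent of $h$ and $u$ which may change from line to line. We write $a\asymp b$ when $b/C\le a\le Cb$.

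\subsection{Spectral and variational approaches to metastability}

The exponentially small eigenvalues of $\Delta^D_{f,h}$ give the slow time scales of the overdamped Langevin process absorbed on $\pa\Omega$. Their exponential order is classical, see \cite{HKS,Mat}. Without boundary, the prefactors were computed by potential theory in \cite{BEGK,BGK,Eck} and by semiclassical analysis in \cite{HKN}; more general configurations of wells are treated in \cite{HHS,Mic,BLM}. The Dirichlet problem with $\nabla f\neq0$ on $\pa\Omega$ was solved in \cite{HN}, and Le Peutrec and Nectoux \cite{LN} then allowed critical points on $\pa\Omega$. Later work with such critical points concerns exit rates \cite{LLN}, non reversible processes \cite{LMN} and temperature dependent domains \cite{BLS}.

The proof in \cite{LN} first establishes a spectral gap of order $h$. It then applies the operator to quasi-modes, projects these on the low-lying spectral subspace, shows that they and their differentials are uniformly independent, and computes the singular values of an interaction matrix. The quasi-modal method of \cite{BLM} also goes through a projection and a matrix analysis. Arguments based on the quadratic form have been used for sharp capacities \cite{BEGK,BG,AJV,WZ} and for the spectral gap without boundary \cite{MS}.

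\subsection{Motivation and results}

\textbf{Motivation.} An Eyring--Kramers eigenvalue is the capacity of a well divided by its mass. Our aim is to obtain this ratio from the quadratic form alone, for all the eigenvalues covered by \cite{LN} and with no loss in the remainders.

\medskip\noindent
\textbf{Results.} We reprove the two main results of \cite{LN}, numbered 2 and 3 in its arXiv version. They are Theorems~\ref{th.bounds} and~\ref{th.main} in Section~\ref{sec.eig}. Each $x\in\sU$ is attached to a well of depth $E_x>0$. Theorem~\ref{th.bounds} determines each of the first $\sm_0$ eigenvalues up to a bounded factor. Theorem~\ref{th.main}, the main one, has the following abridged form.

\begin{thmprime}
Assume {\rm(H1)} and {\rm(H2)} of Section~\ref{sec.hyp}. If the wells of the $\sm^*$ deepest minima $x_1,\dots,x_{\sm^*}$ are separated in the sense of Theorem~\ref{th.main}, then the first $\sm^*$ eigenvalues of $\Delta^D_{f,h}$ are, in some order,
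$$\big(\sqrt h\,\sK_{1,x_j}+h\,\sK_{2,x_j}+O(h^{3/2})\big)\,e^{-2E_{x_j}/h},\qquad 1\le j\le\sm^*,$$
with explicit constants $(\sK_{1,x_j},\sK_{2,x_j})\neq(0,0)$.
\end{thmprime}

The preliminary estimate $\lambda_{\sm_0+1,h}\ge ch$ of \cite{LN} is not part of these two theorems. We neither use it nor reprove it.

\subsection{Strategy and organization of the paper}

Let $u_x$ be the mean of $u$ near $x\in\sU$. The lower bound on $\lambda_{k,h}$ is obtained under the constraints $u_x=0$ at the $k-1$ slowest minima, from two inequalities. Proposition~\ref{pr.mass} bounds $\|u\|$ by the values $u_x$, weighted by the exact masses of the wells. Proposition~\ref{pr.flux} bounds these values by the energy of $u$ near the saddle points. Both have exponentially small room in their error terms, so the ordinary Poincar\'e inequality is enough to prove them. The upper bound uses test functions of which only the norm and the energy are needed.

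Several ingredients are borrowed. The labeling of the minima is that of \cite{LN}, which follows \cite{HHS}. The profiles of the test functions come from \cite{BEGK,DL,LN}. Bounding a capacity from below along parallel segments is the method of \cite{BEGK}, see also \cite{BG,AJV}. Poincar\'e inequalities below a barrier are used in \cite{HKS,AJV,WZ}, and \cite{WZ} also builds a separating function away from the saddle. Splitting a norm into local fluctuations and mean values is the scheme of \cite{MS}. What we add is Proposition~\ref{pr.mass}, which treats all the eigenvalues at once, and the cancellation in Lemma~\ref{le.laplace}, which makes the two bounds agree up to a factor $1+O(h)$ even at a saddle point on $\pa\Omega$.

Section~\ref{sec.wells} describes the wells. Section~\ref{sec.mass} proves the mass inequality, Section~\ref{sec.gates} contains the estimates at the saddle points, and Section~\ref{sec.eig} states and proves the theorems. Besides the min-max principle, we use only the Morse lemma, the Poincar\'e and trace inequalities on balls and half-balls, and the Laplace method.

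\section{The characteristic wells of $f$}\label{sec.wells}

\subsection{Wells and their gates}

Sublevel sets and neighborhoods are taken in $\overline\Omega$. A \emph{well of level $\lambda$} is a connected component $\sC$ of $\{f<\lambda\}$ which does not meet $\pa\Omega$. On $\pa\sC$ one has $f=\lambda$, and no point of $\pa\sC$ is a local minimum of $f$. Two wells are nested or disjoint, and the union of a nested family of wells is a well. The maximal wells are called \emph{principal}.

Let $p\in\Omega\setminus\sU$. By the implicit function theorem or the Morse lemma, $p$ has arbitrarily small neighborhoods in which $\{f<f(p)\}$ is dense in $\{f\le f(p)\}$. In them $\{f<f(p)\}$ is connected, unless $p$ is a saddle point (a critical point of index one), where it has two components. The saddle point is \emph{separating} if these two lie in different components of the whole set $\{f<f(p)\}$.

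\begin{definition}
A gate of a well $\sC$ is a point of $\pa\sC$ which lies on $\pa\Omega$ or is a separating saddle point in $\Omega$. The set of gates is denoted by $\bj(\sC)$.
\end{definition}

If $\sC$ has level $\lambda$, the local description above gives
\begin{equation}\label{eq.local}
\{f\le\lambda\}=\overline\sC\quad\text{near every point of }\overline\sC\setminus\bj(\sC).
\end{equation}
Near $z\in\bj(\sC)\cap\Omega$ one has instead $\{f\le\lambda\}=\overline\sC\cup\overline{\sC'}$, where $\sC'$ is the only other component of $\{f<\lambda\}$ whose closure contains $z$. We call $\sC'$ the component \emph{behind} $z$.

\begin{lemma}\label{le.closed}
Let $\mathcal Y$ be a family of wells of level $\lambda$. Assume that every gate of a member of $\mathcal Y$ lies in $\Omega$ and has a member of $\mathcal Y$ behind it. Then each member is contained in a well $\sC^+$ of level larger than $\lambda$ such that $\sC^+\cap\{f<\lambda\}\subset\bigcup_{\sC\in\mathcal Y}\sC$.
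\end{lemma}

\begin{proof}
The family is finite, since every well meets $\sU$. The compact set $K=\bigcup_{\sC\in\mathcal Y}\overline\sC\subset\Omega$ is open in $\{f\le\lambda\}$. It thus has an open neighborhood $N$ with $\overline N\subset\Omega$ and $\overline N\cap\{f\le\lambda\}=K$. For some $\eta>0$ one has $f>\lambda+\eta$ on $\pa N$, so the components of $\{f<\lambda+\eta\}$ meeting $K$ stay in $N$.
\end{proof}

\subsection{Labeling of the local minima}

We recall the procedure of \cite{LN}. At step $1$, choose in each principal well a point where $f$ attains its minimum over that well. Let $\kappa_2>\kappa_3>\cdots$ be the values of $f$ at the separating saddle points contained in principal wells. At step $q\ge2$, make the same kind of choice in each well of level $\kappa_q$ which contains no point chosen earlier. If $x$ is chosen in the well $\sC_x$, of level $\sigma_x$, set
$$\bj(x)=\bj(\sC_x),\qquad E_x=\sigma_x-f(x)>0 .$$
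In \cite{LN}, $\sC_x$ and $\sigma_x$ are written $\sC_\bj(x)$ and $f(\bj(x))$.

\begin{lemma}\label{le.label}
Every point of $\sU$ is chosen. Each well $\sC$ of level $\lambda$ contains exactly one $x\in\sU$ with $\sigma_x\ge\lambda$. This point, called the label of $\sC$, satisfies $\sC\subset\sC_x$ and $f(x)=\min_\sC f$.
\end{lemma}

\begin{proof}
If a chosen point $x\in\sC$ has $\sigma_x\ge\lambda$, then $\sC\subset\sC_x$, and so $x$ minimizes $f$ on $\sC$. Two such points would each lie in the well of the other, which the procedure forbids.

For existence, let $\sC^*$ be the largest well such that $\sC^*\cap\{f<\lambda\}=\sC$, and let $\lambda^*\ge\lambda$ be its level. By Lemma~\ref{le.closed} and maximality, $\sC^*$ has a gate. If $\sC^*$ is not principal, its closure lies in a principal well, so $\lambda^*$ is one of the $\kappa_q$. In either case $\sC^*$ contains a chosen point $x$ with $\sigma_x\ge\lambda^*$. Since $x$ minimizes $f$ on $\sC^*$, we have $f(x)<\lambda$ and hence $x\in\sC$. Applied to a small well around a point of $\sU$, this shows that the point is chosen.
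\end{proof}

A gate $z\in\bj(y)$ is an \emph{exit} of $y$ if it lies on $\pa\Omega$ or belongs to no $\bj(y')$ with $y'\ne y$. A \emph{chain from $x$} is a sequence $x=y_0,\dots,y_n$ of distinct points of $\sU$, with $n\ge0$, such that $\bj(y_{i-1})\cap\bj(y_i)\cap\Omega\ne\emptyset$ for $1\le i\le n$. The level $\sigma_{y_i}$ is constant along a chain.

\begin{lemma}\label{le.exit}
Let $x\in\sU$.
\begin{enumerate}
\item Some chain from $x$ ends at a point which has an exit. In particular, $\bj(x)\neq\emptyset$.
\item Let $z\in\Omega$ be an exit of the last point of a chain from $x$. Then the component behind $z$ meets $\pa\Omega$, or is a well whose label $w$ satisfies $E_w>E_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
If item 1 fails, Lemma~\ref{le.closed} applies to the wells $\sC_y$, where $y$ runs over the ends of the chains from $x$. The label $w$ of the resulting well $\sC^+\supset\sC_x$ satisfies $\sigma_w>\sigma_x$ and $f(w)\le f(x)<\sigma_x$. So $w$ lies in one of these $\sC_y$, which then has two labels. This is a contradiction.

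For item 2, suppose that the component $\sC'$ behind $z$ is a well, with label $w$. Then $\sigma_w\ge\sigma_x$. Equality would give $\sC'=\sC_w$ and $z\in\bj(w)$, whereas $z$ is an exit. Hence $\sigma_w>\sigma_x$, and $\sC_w$ contains the connected set $\overline{\sC'}\cup\bigcup_i\overline{\sC_{y_i}}$. Therefore $f(w)\le f(x)$ and $E_w>E_x$.
\end{proof}

\subsection{Assumptions at the boundary}\label{sec.hyp}

The hypotheses of \cite{LN}, in force from now on, are the following.

\begin{assumption}
For every principal well $\sC$ and every $z\in\pa\sC\cap\pa\Omega$:
\begin{itemize}
\item[\bf(H1)] if $\nabla f(z)=0$, then $\mathsf n_\Omega(z)$ is an eigenvector of $\Hess f(z)$ for a negative eigenvalue;
\item[\bf(H2)] if $\nabla f(z)\ne0$, then $z$ is a non degenerate local minimum of $f|_{\pa\Omega}$.
\end{itemize}
\end{assumption}

Only principal wells have gates on $\pa\Omega$. In case (H2) one has $\pa_{\mathsf n_\Omega}f(z)>0$, because $z$ is not a local minimum of $f$.

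In case (H1) the index of $z$ is one. Indeed, suppose it is larger and extend $f$ across $\pa\Omega$. Near $z$, the set $\{f<f(z)\}$ is then connected. It also meets $\pa\Omega$, because the Hessian is negative on some vector tangent to $\pa\Omega$. A path in this set from $\sC$ to $\pa\Omega$, stopped when it first reaches $\pa\Omega$, shows that $\sC$ meets $\pa\Omega$, which is false.

In both cases $z$ is a strict local minimum of $f|_{\pa\Omega}$, so the compact set $\pa\sC\cap\pa\Omega$ is finite. Each $\bj(x)$ is thus finite, and its points are of three types. We attach to them positive numbers $\mu_z$ and $\mathsf c_z$:
\begin{itemize}
\item[(a)] $z\in\pa\Omega$ and $\nabla f(z)\ne0$. Here $\mu_z=\pa_{\mathsf n_\Omega}f(z)$ and $\mathsf c_z=\frac{2\mu_z}{\sqrt\pi}\big(\det\Hess f|_{\pa\Omega}(z)\big)^{-1/2}$.
\item[(b)] $z\in\pa\Omega$ is a saddle point. Here $-\mu_z$ is the negative eigenvalue of $\Hess f(z)$ and $\mathsf c_z=\frac{2\mu_z}{\pi}|\det\Hess f(z)|^{-1/2}$.
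\item[(c)] $z\in\Omega$ is a saddle point. Here $\mu_z$ is as in (b) and $\mathsf c_z=\frac{\mu_z}{\pi}|\det\Hess f(z)|^{-1/2}$.
\end{itemize}
For $x\in\sU$, set $B_x=\sum_{q\in\argmin_{\sC_x}f}(\det\Hess f(q))^{-1/2}$ and
\begin{equation}\label{eq.K}
\sK_{1,x}=\frac1{B_x}\sum_{\substack{z\in\bj(x)\\ \nabla f(z)\ne0}}\mathsf c_z,\qquad
\sK_{2,x}=\frac1{B_x}\sum_{\substack{z\in\bj(x)\\ \nabla f(z)=0}}\mathsf c_z .
\end{equation}
Finally, let $p_x=\frac14$ if $\sK_{1,x}\ne0$ and $p_x=\frac12$ otherwise.

\section{A mass inequality}\label{sec.mass}

By the Laplace method, the mass of the well $\sC_x$ is
\begin{equation}\label{eq.M}
M_x:=\nu(\sC_x)=(\pi h)^{d/2}B_x\,e^{-2f(x)/h}\big(1+O(h)\big).
\end{equation}
For $u\in H^1_0(\Omega)$ and $x\in\sU$, let $u_x$ be the mean of $u$ for $d\mathrm{Vol}$ on the ball of center $x$ and radius $h$. For a component $\sC$ of a set $\{f<\lambda\}$, put
$$u_\sC=\begin{cases}0&\text{if $\sC$ meets $\pa\Omega$,}\\ u_x&\text{if $\sC$ is a well with label $x$.}\end{cases}$$
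The norms $L^2(D)$ and $H^1(D)$ below are unweighted.

\begin{lemma}\label{le.poinc}
Let $\sC$ be a component of $\{f<\lambda\}$ and let $K\subset\sC$ be compact. There exist an open neighborhood $D\subset\sC$ of $K$ and $c>0$ such that, for all $u\in H^1_0(\Omega)$,
$$\|u-u_\sC\|_{H^1(D)}\le e^{(\lambda-c)/h}\,\cE(u)^{1/2}.$$
\end{lemma}

\begin{proof}
Cover $K$ by finitely many coordinate balls and half-balls, with closures in $\sC$ and with connected union $D$. Arrange that the first one is centered at a point of $\pa\Omega$ if $\sC$ meets $\pa\Omega$, and at the label $x$ of $\sC$ otherwise. Let $\bar u$ be the mean of $u$ on it.

By the Poincar\'e inequality on each piece, the means on two overlapping pieces differ by at most $C\|\nabla u\|_{L^2(D)}$. Hence $\|u-\bar u\|_{H^1(D)}\le C\|\nabla u\|_{L^2(D)}$. If $\sC$ meets $\pa\Omega$, then $u$ vanishes on the flat part of the first half-ball, so $|\bar u|\le C\|\nabla u\|_{L^2(D)}$. Otherwise, $|u_x-\bar u|\le Ch^{-d/2}\|u-\bar u\|_{L^2(D)}$. In both cases,
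$$\|u-u_\sC\|_{H^1(D)}\le Ch^{-d/2}\|\nabla u\|_{L^2(D)}\le Ch^{-1-d/2}\,e^{(\sup_Df)/h}\,\cE(u)^{1/2},$$
and $\sup_Df<\lambda$.
\end{proof}

\begin{proposition}\label{pr.mass}
For every $E>0$ there exists $c>0$ such that, for all $u\in H^1_0(\Omega)$,
$$\|u\|\le\Big(\sum_{x\in\sU,\ E_x\ge E}M_x\,u_x^2\Big)^{1/2}+e^{(E-c)/h}\,\cE(u)^{1/2}.$$
\end{proposition}

\begin{proof}
For $p\in\overline\Omega$, let $\sC^p$ be the component of $\{f<f(p)+E\}$ containing $p$. Lemma~\ref{le.poinc} with $K=\{p\}$ gives a neighborhood $D_p\subset\sC^p$ and a constant $c_p$. Shrink $D_p$ so that $f\ge f(p)-c_p/2$ on it. Then
$$\int_{D_p}(u-u_{\sC^p})^2\,d\nu\le e^{(2E-c_p)/h}\,\cE(u).$$
By compactness, $\overline\Omega$ has a finite partition into Borel sets $D'_p\subset D_p$, independent of $h$. The step function $\tilde u=\sum_pu_{\sC^p}\one_{D'_p}$ satisfies $\|u-\tilde u\|\le e^{(E-c)/h}\cE(u)^{1/2}$.

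If $\sC^p$ meets $\pa\Omega$, then $\tilde u=0$ on $D'_p$. If it is a well with label $x$, Lemma~\ref{le.label} gives $\sigma_x\ge f(p)+E$ and $f(x)\le f(p)$, whence $E_x\ge E$. It also gives $D'_p\subset\sC_x$. The pieces with label $x$ therefore have total measure at most $M_x$, and $\|\tilde u\|^2\le\sum_{E_x\ge E}M_xu_x^2$.
\end{proof}

\section{Estimates at the gates and quasi-modes}\label{sec.gates}

\subsection{Adapted coordinates}

Let $x\in\sU$, $z\in\bj(x)$ and $\sigma=\sigma_x$. Take coordinates $v=(y,t)\in\mathbb R^{d-1}\times\mathbb R$ centered at $z$ and orthonormal at $z$. For types (a) and (b) we require $\overline\Omega=\{t\le0\}$ locally, so that $\pa_t=\mathsf n_\Omega$ at $z$. For type (c) we require that $\pa_t$ be, at $z$, an eigenvector of $\Hess f(z)$ for $-\mu_z$. Write
$$f=\sigma+\alpha(y)-\beta(t)+r(v),\qquad \alpha(y)=\tfrac12\,y\cdot Hy,\qquad
\beta(t)=\begin{cases}\mu_z|t|&\text{for type (a),}\\ \frac12\mu_zt^2&\text{for types (b), (c),}\end{cases}$$
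where $H$ is the Hessian of $f(\cdot,0)$ at $0$. By (H1) and (H2), $H$ is positive definite, and $r=O(|y|^3+|t||v|)$ for type (a), while $r=O(|v|^3)$ for the other types. With $s=\alpha+\beta$, we have in all cases
\begin{equation}\label{eq.s}
|v|=O(s^{1/2}),\qquad r=O(s^{3/2}).
\end{equation}
Consider the cylinder
$$\sV_z=\{\alpha\le\delta,\ \beta\le2\delta\}\cap\overline\Omega=Y\times[t_-,t_+],$$
where $t_+=0$ if $z\in\pa\Omega$. A gate shared by two wells is given the same cylinder for both. We fix $\delta>0$ so small that the cylinders of distinct gates are disjoint, that those of type (c) lie in $\Omega$, and that on $\sV_z$
\begin{equation}\label{eq.box}
f>f(x),\qquad |r|\le s/4,\qquad t\,\pa_tf<0\ \text{ wherever $f\le\sigma$ and $t\ne0$.}
\end{equation}
The last condition is clear for type (a). For the other types, $f\le\sigma$ and $|r|\le s/4$ force $|y|\le C|t|$, so that $\pa_tf=-\mu_zt+O(t^2)$.

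By \eqref{eq.box}, $z$ is the only point of $\sV_z\cap\{t=0\}$ where $f\le\sigma$. Moreover, $f\le\sigma-\delta/4$ on each face $Y\times\{t_\pm\}$ with $t_\pm\ne0$. From any point where $f\le\sigma$ and $t\ne0$, the function $f$ decreases strictly along the segment in the $t$ direction leading away from $\{t=0\}$ to a face. Hence $\sV_z\cap\{f<\sigma,\ \pm t>0\}$ is connected, and dense in $\sV_z\cap\{f\le\sigma,\ \pm t>0\}$. After replacing $t$ by $-t$ if necessary for type (c), we obtain
\begin{equation}\label{eq.sides}
\sV_z\cap\{f<\sigma,\ t<0\}=\sV_z\cap\sC_x,
\end{equation}
and, for type (c), $\sV_z\cap\{f<\sigma,\ t>0\}$ lies in the component behind $z$.

\subsection{The capacity of a gate}

Let $g_{tt}$ and $g^{tt}$ be the last diagonal entries of the metric and of its inverse. Set
$$Q=\int_Ye^{-2\alpha/h}dy,\qquad G=\int_{t_-}^{t_+}e^{-2\beta/h}dt,\qquad \langle X\rangle=\frac1{QG}\int_{\sV_z}X\,e^{-2s/h}\,dv,$$
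$$X_+=g^{tt}\sqrt{\det g}\;e^{-2r/h},\qquad X_-=\frac{g_{tt}}{\sqrt{\det g}}\;e^{2r/h},\qquad
\gamma_z=h^2\,\frac QG\,e^{-2\sigma/h}\,\langle X_+\rangle .$$
We call $\gamma_z$ the capacity of $z$. It is unchanged under $t\mapsto-t$.

\begin{lemma}\label{le.laplace}
For every gate, $\langle X_+\rangle\langle X_-\rangle=1+O(h)$. Moreover, $\langle X_+\rangle=1+O(\sqrt h)$ for type {\rm(b)}, and $\langle X_+\rangle=1+O(h)$ for types {\rm(a)} and {\rm(c)}.
\end{lemma}

\begin{proof}
As $\alpha$ and $\beta$ are homogeneous, scaling gives $\langle s^ke^{s/(2h)}\rangle=O(h^k)$ for $k\ge0$. Since $g=\mathrm{Id}+O(|v|)$, we have $g^{tt}g_{tt}=1+O(|v|^2)$. The two metric factors in $X_\pm$ thus have the form $1\pm\ell(v)+O(|v|^2)$, with the same linear form $\ell$. By \eqref{eq.s} and \eqref{eq.box},
$$X_\pm=1\pm\Big(\ell-\frac{2r}h\Big)+O\Big(\Big(s+\frac{s^3}{h^2}\Big)e^{s/(2h)}\Big).$$
Hence $\langle X_\pm\rangle=1\pm\varepsilon+O(h)$, where $\varepsilon=\langle\ell-2r/h\rangle=O(\sqrt h)$. The terms $\pm\varepsilon$ cancel in the product.

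The mean $\langle\cdot\rangle$ is invariant under $v\mapsto-v$ for type (c), and under $y\mapsto-y$ for type (a). By Taylor's formula, the corresponding even part of $\ell-2r/h$ is $O(|v|^4/h)$ for type (c), and $O\big(|t|+(t^2+|t||y|^2+|y|^4)/h\big)$ for type (a). Both are $O(s+s^2/h)$, so $\varepsilon=O(h)$.
\end{proof}

Up to factors $1+O(e^{-c/h})$, we have $Q=(\pi h)^{(d-1)/2}(\det H)^{-1/2}$, and $G$ equals $h/(2\mu_z)$, $\frac12\sqrt{\pi h/\mu_z}$ and $\sqrt{\pi h/\mu_z}$ for types (a), (b) and (c) respectively. For the last two types, $|\det\Hess f(z)|=\mu_z\det H$. Therefore
\begin{equation}\label{eq.gamma}
\gamma_z=(\pi h)^{d/2}e^{-2f(z)/h}\,\mathsf c_z\times
\begin{cases}\sqrt h\,(1+O(h))&\text{for type (a),}\\ h\,(1+O(\sqrt h))&\text{for type (b),}\\ h\,(1+O(h))&\text{for type (c).}\end{cases}
\end{equation}
Define $\Gamma_x=\sum_{z\in\bj(x)}\gamma_z$ and $\Lambda_x=\Gamma_x/M_x$. By \eqref{eq.K}, \eqref{eq.M} and \eqref{eq.gamma},
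\begin{equation}\label{eq.Lambda}
\Lambda_x=\Big(\sqrt h\,\sK_{1,x}\big(1+O(h)\big)+h\,\sK_{2,x}\big(1+O(\sqrt h)\big)\Big)e^{-2E_x/h}\ \asymp\ h^{2p_x}e^{-2E_x/h},
\end{equation}
where $O(\sqrt h)$ becomes $O(h)$ if $\bj(x)$ has no gate of type (b).

\begin{proposition}\label{pr.flux}
Let $x\in\sU$, $z\in\bj(x)$ and $u\in H^1_0(\Omega)$. Put $u_{x,z}=0$ if $z\in\pa\Omega$, and $u_{x,z}=u_{\sC'}$ if $z\in\Omega$ and $\sC'$ is the component behind $z$. Then
$$\gamma_z\,(u_x-u_{x,z})^2\le(1+Ch)\,\cE_{\sV_z}(u)+e^{-c/h}\,\cE(u).$$
\end{proposition}

\begin{proof}
By density we may take $u\in C_c^\infty(\Omega)$. Its means on the two faces,
$$u^\pm=\frac1Q\int_Yu(y,t_\pm)\,e^{-2\alpha/h}dy,\qquad\text{satisfy}\qquad u^+-u^-=\frac1Q\int_{\sV_z}\pa_tu\;e^{-2\alpha/h}\,dv .$$
Since $|\pa_tu|^2\le g_{tt}|\nabla u|^2$, the Cauchy--Schwarz inequality gives
$$(u^+-u^-)^2\le\frac{\cE_{\sV_z}(u)}{h^2Q^2}\int_{\sV_z}\frac{g_{tt}}{\sqrt{\det g}}\,e^{(2f-4\alpha)/h}\,dv=\frac{\langle X_+\rangle\langle X_-\rangle}{\gamma_z}\,\cE_{\sV_z}(u).$$
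By Lemma~\ref{le.laplace}, $\gamma_z(u^+-u^-)^2\le(1+Ch)\cE_{\sV_z}(u)$.

The face $Y\times\{t_-\}$ is a compact subset of $\sC_x$, by \eqref{eq.sides}. Lemma~\ref{le.poinc} and the trace inequality yield
$$|u^--u_x|\le CQ^{-1}\|u-u_x\|_{H^1(D)}\le e^{(\sigma-c)/h}\,\cE(u)^{1/2}.$$
The same bound holds for $|u^+-u_{x,z}|$: for type (c) the argument applies in $\sC'$, and otherwise $u^+=0=u_{x,z}$. Since $\gamma_z\le Ce^{-2\sigma/h}$, the triangle inequality concludes the proof.
\end{proof}

\subsection{Construction of the quasi-modes}

For $x\in\sU$, let $\sV(x)=\bigcup_{z\in\bj(x)}\sV_z$.

\begin{proposition}\label{pr.qm}
For each $x\in\sU$ there exists $\phi_x\in H^1_0(\Omega)$ such that
$$\cE(\phi_x)\le(1+e^{-c/h})\,\Gamma_x,\qquad \cE_{\Omega\setminus\sV(x)}(\phi_x)\le e^{-c/h}\,\Gamma_x,\qquad \|\phi_x-\one_{\sC_x}\|^2\le e^{-c/h}M_x .$$
\end{proposition}

\begin{proof}
\textbf{Step 1. Definition of $\phi_x$.} Let $\sigma=\sigma_x$. For $z\in\bj(x)$, fix a smooth function $\chi_z:\overline\Omega\to[0,1]$, supported in the interior of $\sV_z$ relative to $\overline\Omega$, and equal to $1$ on an open neighborhood $N_z$ of $z$. Let $N=\bigcup_zN_z$. By \eqref{eq.local}, the indicator function of $\overline{\sC_x}$ is locally constant on the compact set
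$$L=\big(\{f\le\sigma\}\cup\pa\Omega\big)\setminus N .$$
It therefore agrees on $L$ with a fixed smooth function $\theta:\overline\Omega\to[0,1]$ which is locally constant near $L$.

On the compact set $L_z=(\supp\chi_z\cap\{f\le\sigma\})\setminus N$ the coordinate $t$ does not vanish, so $|t|>b$ there for some $b\in(0,|t_-|)$. By \eqref{eq.sides} and the density noted before it, $\theta=\one_{\{t<0\}}$ near $L_z$. Set
$$\rho(t)=e^{-2\beta(t)/h}\,\one_{\{|t|\le b\}},\qquad \varphi_z(t)=\frac{\int_t^{t_+}\rho}{\int_{t_-}^{t_+}\rho},\qquad \phi_x=\theta+\sum_{z\in\bj(x)}\chi_z\,(\varphi_z-\theta).$$
This function is Lipschitz, with $0\le\phi_x\le1$ and $|\nabla\phi_x|\le C/h$. It vanishes on $\pa\Omega$, because $\varphi_z(t_+)=0$ and $\theta=0$ on $\pa\Omega\setminus N$.

\medskip\noindent
\textbf{Step 2. Estimates.} On $N_z$ we have $\phi_x=\varphi_z$. Since $\int_{t_-}^{t_+}\rho=G(1+O(e^{-c/h}))$,
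$$\cE_{N_z}(\phi_x)\le(1+e^{-c/h})\,\frac{h^2}{G^2}\int_{\sV_z}g^{tt}\,e^{-4\beta/h}\,d\nu=(1+e^{-c/h})\,\gamma_z .$$
Near $L_z$ we have $\varphi_z=\one_{\{t<0\}}=\theta$. So $\phi_x=\theta$ is locally constant on a fixed open neighborhood of $\{f\le\sigma\}\setminus N$. Outside $N$ and this neighborhood, $f\ge\sigma+c$ by compactness. Hence $\cE_{\Omega\setminus N}(\phi_x)\le Ce^{-2(\sigma+c)/h}$, which gives the first two bounds in view of \eqref{eq.gamma}.

Finally, for small $c$ the set $\{f\le f(x)+c\}$ lies in $\{f<\sigma\}$ and avoids $\sV(x)$, by \eqref{eq.box}. On it $\phi_x=\theta=\one_{\sC_x}$. The third bound follows from \eqref{eq.M}.
\end{proof}

\section{Asymptotics of the small eigenvalues of $\Delta^D_{f,h}$}\label{sec.eig}

Given a numbering $\sU=\{x_1,\dots,x_{\sm_0}\}$, we replace the subscript $x_j$ by $j$. For the upper bounds on $\lambda_{k,h}$ we use, for $a\in\mathbb R^k$,
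$$\Phi=\sum_{j\le k}a_j\phi_j,\qquad \Psi=\sum_{j\le k}a_j\one_{\sC_j},\qquad |a|_M^2=\sum_{j\le k}a_j^2M_j .$$
By Proposition~\ref{pr.qm},
\begin{equation}\label{eq.PhiPsi}
\|\Phi-\Psi\|\le e^{-c/h}\,|a|_M .
\end{equation}

\subsection{Two-sided bounds}

\begin{theorem}\label{th.bounds}
Assume {\rm(H1)} and {\rm(H2)}. Number $\sU$ so that $E_j$ is non increasing, and so that $p_j$ is non increasing among indices of equal depth. Then, for $h$ small enough and $1\le k\le\sm_0$,
$$\frac1C\,h^{2p_k}e^{-2E_k/h}\le\lambda_{k,h}\le C\,h^{2p_k}e^{-2E_k/h}.$$
\end{theorem}

\begin{proof}
By \eqref{eq.Lambda}, we must show that $\lambda_{k,h}\asymp\Lambda_k$, and the numbering ensures that $\Lambda_i\le C\Lambda_j$ for $i\le j$.

\medskip\noindent
\textbf{Step 1. Upper bound.} Let $j\le k$. On a small fixed ball around $x_j$, of measure at least $M_j/C$, the function $\Psi$ equals $a_j+\sum'a_i$. Here $\sum'$ runs over the $i\le k$, $i\neq j$, such that $x_j\in\sC_i$. For these $i$, uniqueness of the label of $\sC_i$ gives $\sigma_i>\sigma_j$, so $M_i\ge M_j$. Thus
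$$|a_j|M_j^{1/2}\le C\|\Psi\|+{\sum}'|a_i|M_i^{1/2}.$$
Induction on decreasing levels gives $|a|_M\le C\|\Psi\|$, and then $|a|_M\le C\|\Phi\|$ by \eqref{eq.PhiPsi}. So the $\Phi$ form a space of dimension $k$, on which
$$\cE(\Phi)\le C\sum_{j\le k}a_j^2\Gamma_j\le C\Lambda_k|a|_M^2\le C\Lambda_k\|\Phi\|^2 .$$

\noindent
\textbf{Step 2. Lower bound.} Let $u\in H^1_0(\Omega)$ satisfy $u_i=0$ for $i<k$. In particular, $u_w=0$ whenever $E_w>E_k$. Let $j\ge k$ with $E_j=E_k$. We claim that $\Gamma_ju_j^2\le C\cE(u)$.

If $p_j=\frac14$, apply Proposition~\ref{pr.flux} at a gate $z\in\bj(x_j)$ of type (a), for which $\gamma_z\asymp\Gamma_j$ and $u_{x_j,z}=0$. If $p_j=\frac12$, every gate of level $\sigma_j$ has $\gamma_z\ge\Gamma_j/C$ by \eqref{eq.gamma}. Lemma~\ref{le.exit} gives a chain $x_j=y_0,\dots,y_n$ and an exit $z$ of $y_n$, with $u_{y_n,z}=0$. Proposition~\ref{pr.flux} bounds each $\Gamma_j(u_{y_{i-1}}-u_{y_i})^2$, and also $\Gamma_ju_{y_n}^2$, by $C\cE(u)$. This proves the claim.

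Hence $M_ju_j^2\le C\Lambda_k^{-1}\cE(u)$, and Proposition~\ref{pr.mass} with $E=E_k$ gives $\|u\|^2\le C\Lambda_k^{-1}\cE(u)$.
\end{proof}

\subsection{Eyring--Kramers formulas}

The proof of the main theorem does not use Theorem~\ref{th.bounds}.

\begin{theorem}\label{th.main}
Assume {\rm(H1)} and {\rm(H2)}. Let $1\le\sm^*\le\sm_0$, and suppose that $\sU$ is numbered so that:
\begin{enumerate}
\item $E_1\ge\dots\ge E_{\sm^*}$, and $E_{\sm^*}>E_i$ for all $i>\sm^*$;
\item $\bj(x_j)\cap\bj(x_i)=\emptyset$ for all $j\le\sm^*$ and all $i\ne j$;
\item if $i,j\le\sm^*$, $i\ne j$ and $\sC_j\subset\sC_i$, then $f(x_j)>f(x_i)$.
\end{enumerate}
Then $\lambda_{\sm^*,h}=O(e^{-c/h})\,\lambda_{\sm^*+1,h}$ for some $c>0$.\footnote{The two indices are interchanged in the arXiv statement in \cite{LN}, an evident misprint.} Moreover, for $h$ small enough there is a bijection $x_j\mapsto\lambda_h(x_j)$ from $\{x_1,\dots,x_{\sm^*}\}$ onto the first $\sm^*$ eigenvalues of $\Delta^D_{f,h}$, counted with multiplicity, such that
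\begin{equation}\label{eq.main}
\lambda_h(x_j)=\Big(\sqrt h\,\sK_{1,x_j}\big(1+O(h)\big)+h\,\sK_{2,x_j}\big(1+O(\sqrt h)\big)\Big)\,e^{-2E_j/h},
\end{equation}
with the constants defined in \eqref{eq.K}. If $\bj(x_j)\cap\pa\Omega$ contains no critical point of $f$, then $O(\sqrt h)$ can be replaced by $O(h)$.
\end{theorem}

The second form of \eqref{eq.main} given in \cite{LN} follows on setting $A_{j,i}=\sqrt\pi\,B_{x_j}\sK_{i,x_j}$ for $i=1,2$.

\begin{proof}
For each $h$, renumber $x_1,\dots,x_{\sm^*}$ so that $\Lambda_1\le\dots\le\Lambda_{\sm^*}$. By \eqref{eq.Lambda}, the three hypotheses still hold for small $h$. There are finitely many numberings, so all constants remain uniform. By \eqref{eq.Lambda} again, formula \eqref{eq.main} and its refinement follow once we show that
\begin{equation}\label{eq.goal}
\lambda_{k,h}=\Lambda_k\big(1+O(h)\big),\qquad 1\le k\le\sm^* .
\end{equation}

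\noindent
\textbf{Step 1. Upper bound.} Two distinct wells $\sC_i,\sC_j$ with $i,j\le k$ are disjoint or nested. If $\sC_j\subset\sC_i$, hypothesis 3 and \eqref{eq.M} give $\nu(\sC_i\cap\sC_j)=M_j\le e^{-c/h}(M_iM_j)^{1/2}$. With \eqref{eq.PhiPsi}, this yields $\|\Phi\|^2\ge(1-e^{-c/h})|a|_M^2$. In particular, the $\Phi$ form a space of dimension $k$.

By hypothesis 2, the sets $\sV(x_j)$, $j\le k$, are disjoint. Splitting each $\nabla\phi_j$ into its parts inside and outside $\sV(x_j)$, we get from Proposition~\ref{pr.qm}
$$\cE(\Phi)\le(1+e^{-c/h})\sum_{j\le k}a_j^2\Gamma_j\le(1+e^{-c/h})\,\Lambda_k\,|a|_M^2 .$$
Hence $\lambda_{k,h}\le(1+e^{-c/h})\Lambda_k$.

\medskip\noindent
\textbf{Step 2. Lower bound.} Let $u\in H^1_0(\Omega)$ satisfy $u_i=0$ for $i<k$, and let $J=\{j\ge k:\ E_j=E_k\}$. By hypothesis 1, $J\subset\{k,\dots,\sm^*\}$, and $u_w=0$ whenever $E_w>E_k$.

Let $j\in J$. By hypothesis 2, every $z\in\bj(x_j)$ is an exit of $x_j$. Item 2 of Lemma~\ref{le.exit}, for the chain reduced to $x_j$, shows that $u_{x_j,z}=0$. We now sum Proposition~\ref{pr.flux} over all $j\in J$ and $z\in\bj(x_j)$. The cylinders are disjoint, so
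$$\Lambda_k\sum_{j\in J}M_ju_j^2\le\sum_{j\in J}\Gamma_ju_j^2\le(1+Ch)\,\cE(u).$$
Proposition~\ref{pr.mass} with $E=E_k$, together with $\Lambda_k\le Ce^{-2E_k/h}$, then gives
$$\|u\|\le\Big((1+Ch)\Lambda_k^{-1/2}+e^{(E_k-c)/h}\Big)\cE(u)^{1/2}\le(1+Ch)\,\Lambda_k^{-1/2}\,\cE(u)^{1/2}.$$
Hence $\lambda_{k,h}\ge(1-Ch)\Lambda_k$, which proves \eqref{eq.goal}.

\medskip\noindent
\textbf{Step 3. The gap.} If $u_i=0$ for all $i\le\sm^*$, the sum in Proposition~\ref{pr.mass} with $E=E_{\sm^*}$ vanishes, by hypothesis 1. So $\lambda_{\sm^*+1,h}\ge e^{-2(E_{\sm^*}-c)/h}$, whereas $\lambda_{\sm^*,h}\le Ce^{-2E_{\sm^*}/h}$ by Step 1. This proves the first assertion.
\end{proof}

\end{document}
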